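# Countable simple locally finite groups with prescribed outer automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every countable group is the outer automorphism group of a countable simple locally finite group. In particular, countably infinite complete locally finite groups exist, and they can be simple. This answers a question of Hartley from the Kourovka Notebook. The groups are unit groups of algebras obtained by iterating Benson's construction of large modules with only scalar endomorphisms.

## 1. Introduction

A group is *complete* if it has trivial centre and no outer automorphisms. Hartley asked in 1982 whether there is a countably infinite complete locally finite group [KN, Problem 8.79]. We answer this as a special case of the following theorem, in which "countable" includes "finite".

**Theorem A.** *For every countable group $\Gamma$ there are $2^{\aleph_0}$ pairwise non-isomorphic countably infinite simple locally finite groups $G$ with*
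$$\operatorname{Aut}(G)\cong\operatorname{Inn}(G)\rtimes\Gamma,\qquad \operatorname{Out}(G)\cong\Gamma .$$
*Each of them is non-linear and has a finite subgroup with trivial centraliser. One of them contains a copy of every countable locally finite group.*

**Corollary.** *Every countable locally finite group embeds in a countable complete simple locally finite group.*

### Previous results

Earlier realisation theorems give up either countability or local finiteness.

- Hickin [Hi] constructed complete universal, hence simple, locally finite groups of cardinality $\aleph_1$.
- Braun and Göbel [BG], extending work of Dugas and Göbel, realised every group as the outer automorphism group of a locally finite $p$-group. Countably infinite $p$-groups cannot realise a countable group: Puglisi showed that they have $2^{\aleph_0}$ outer automorphisms (see [CN]).
- Droste, Giraudet and Göbel [DGG] realised every group as the outer automorphism group of a simple group. Obraztsov realised every countable group using an infinite finitely generated simple group (see [BT, Theorem 2.17]). Bruce and Takeishi [BT] recently did so using topological full groups. An infinite finitely generated group is never locally finite.

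I know of no earlier solution of Hartley's problem, even without simplicity, although I have not been able to consult its entry in the latest update of [KN].

Theorem A has a by-product. Hartley also asked whether every finite subgroup of a non-linear simple locally finite group has infinite centraliser. This holds for cyclic subgroups [HK]. Benson [Be] found finite groups of *automorphisms* of $SL(\infty,\mathbb F_q)$ with trivial centraliser, but left the question about subgroups open. By Theorem A the answer is negative.

### Method

Benson does not consider the determination of automorphism groups, but his idea is our starting point. The quiver with two vertices and three parallel arrows has arbitrarily long zigzag representations with only scalar endomorphisms, and he transports these into the module category of a finite group.

We use such zigzags to embed a two-vertex quiver algebra in a matrix ring over *itself*, and then iterate. If the zigzags grow fast enough, an automorphism of the limit must respect the stages of the construction. The group $\Gamma$ enters through the coefficient ring.

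Call a family of continuous self-maps of a space *minimal* if every orbit of the monoid it generates is dense.

**Theorem B.** *Let $\Omega$ be a non-empty compact metrisable totally disconnected space with a finite minimal family of continuous self-maps. Let $\Gamma$ be the group of homeomorphisms of $\Omega$ commuting with these maps. There is a countably infinite simple locally finite $\mathbb F_2$-algebra $A$ such that:*

1. *$A$ has no anti-automorphism, and $\operatorname{Aut}(A)=\operatorname{Inn}(A)\rtimes\Gamma$;*
2. *$G=A^\times$ is simple, and restriction $\operatorname{Aut}(A)\to\operatorname{Aut}(G)$ is an isomorphism.*

Several other ideas are borrowed. Lemma 3 is an explicit instance of universal localisation in the sense of Schofield [Sc]. Diagonal embeddings consisting mostly of identity maps come from Goodearl's work on C\*-algebras [Gd]. Bezushchak [Bz] used isomorphism theorems for linear groups over rings to study unit groups of locally matrix algebras.

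The only non-textbook result that we use without proof is Golubchik's isomorphism theorem, stated in Section 7.

## 2. Conventions

Throughout, $k=\mathbb F_2$. Rings are $k$-algebras, and subrings and homomorphisms are unital. A ring is *locally finite* if each finite subset lies in a finite subring. Matrix units are written $E_{pq}$, and $\operatorname{Ad}(u)$ is conjugation by $u$.

Let $P,P'$ be idempotent matrices over a ring, possibly of different sizes. An *isomorphism* $S:P\to P'$ is a matrix $S=P'SP$ for which there is a matrix $S^{-1}=PS^{-1}P'$ with $S^{-1}S=P$ and $SS^{-1}=P'$. The inverse is unique. If such an $S$ exists, then $P$ and $P'$ are *equivalent*.

**Lemma 1.** *Let $B$ be a locally finite subring of a ring $A$.*

*(a) Let $P,P'$ be idempotent matrices that are equivalent over $B$. If a matrix $S$ over $B$ is an isomorphism $P\to P'$ over $A$, then $S^{-1}$ has entries in $B$.*

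*(b) Any two homomorphisms $M_n(k)\to B$ are conjugate by a unit of $B$.*

*Proof.* (a) Choose an isomorphism $U:P'\to P$ over $B$. Then $US$ is an automorphism of $P$ over $A$ with only finitely many distinct powers. So $(US)^r=P$ for some $r\ge2$, and $S^{-1}=(US)^{r-1}U$.

(b) We may assume that $B$ is finite. Let $E_{pq}$ and $E'_{pq}$ be the two systems of matrix units. Then $(E_{11}B)^n\cong B\cong(E'_{11}B)^n$, so the Krull–Schmidt theorem gives an isomorphism $S:E_{11}\to E'_{11}$. The unit $\sum_pE'_{p1}SE_{1p}$ conjugates the first system to the second. ∎

## 3. Countable groups as centralisers of minimal families

**Proposition 2.** *Every countable group $\Gamma$ is the group of all homeomorphisms commuting with some minimal family of three continuous self-maps of a non-empty compact metrisable totally disconnected space.*

*Proof.* For $\Gamma=1$ take a point. Otherwise, for $1\ne\gamma\in\Gamma$ put
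$$\Omega_\gamma=\{c:\Gamma\to\{0,1,2\}\mid c(\delta)\ne c(\delta\gamma)\text{ for all }\delta\in\Gamma\}.$$
This compact space is non-empty, because a graph of maximum degree at most two is 3-colourable. The group acts on it by $(\eta c)(\delta)=c(\eta^{-1}\delta)$, and $\gamma$ has no fixed point in it. Hence $\Gamma$ acts freely on
$$\Omega=\prod_{\gamma\ne1}\Omega_\gamma^{\mathbb N}.$$
There is an equivariant homeomorphism $\Omega\cong\Omega^{\mathbb N}$. Let $\mathcal E$ be the monoid of continuous equivariant self-maps of $\Omega$.

*Claim.* Given finitely many points $\omega_i$ in distinct $\Gamma$-orbits and non-empty open sets $O_i$, some $\sigma\in\mathcal E$ satisfies $\sigma(\omega_i)\in O_i$ for all $i$.

We use the standard greedy colouring argument. Fix $\gamma\ne1$ and join each $\omega\in\Omega$ to $\gamma^{\pm1}\omega$. We first show that a proper 3-colouring of a finite set $Y\subseteq\Omega$ extends to a continuous proper 3-colouring of $\Omega$.

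Choose disjoint clopen neighbourhoods $U_\omega$ of the points $\omega\in Y$ such that $\gamma U_\omega\cap U_{\omega'}=\emptyset$ whenever $\gamma\omega\ne\omega'$. Give $U_\omega$ the colour of $\omega$. Partition the rest of $\Omega$ into finitely many clopen sets $U$ with $\gamma U\cap U=\emptyset$. Treat these in turn, giving each point the least colour not already used on its neighbours. This gives the required extension.

A continuous proper colouring $\chi$ defines a continuous equivariant map $\Omega\to\Omega_\gamma$, namely $\omega\mapsto(\delta\mapsto\chi(\delta^{-1}\omega))$. Given $c_i\in\Omega_\gamma$, we may prescribe $\chi(\delta^{-1}\omega_i)=c_i(\delta)$ for finitely many $\delta$. This prescription is well defined and proper because the action is free and the orbits are distinct. Doing this in each coordinate proves the claim.

In particular, every orbit $\mathcal E\omega$ is dense.

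Let $h$ be a homeomorphism commuting with $\mathcal E$, and fix $\omega\in\Omega$. Suppose $h\omega\notin\Gamma\omega$. Choose non-empty open sets $O_1,O_2$ with $hO_1\cap O_2=\emptyset$. The claim gives $\sigma$ with $\sigma\omega\in O_1$ and $h\sigma\omega=\sigma h\omega\in O_2$, a contradiction. So $h\omega=\gamma\omega$ for some $\gamma\in\Gamma$. Then $h$ and $\gamma$ agree on the dense set $\mathcal E\omega$, and $h=\gamma$.

Finally we reduce to three maps by a trick going back to Sierpiński and Banach. Choose a sequence $\mu_0,\mu_1,\dots$ that is dense in $\mathcal E$ for uniform convergence. Using $\Omega\cong\Omega^{\mathbb N}$, regard the map $\mu=(\mu_n)_n$, the shift $s$ and the zeroth projection $\pi$ as elements of $\mathcal E$. Then $\mu_n=\pi s^n\mu$. So $\{\mu,s,\pi\}$ is minimal and has the same centraliser as $\mathcal E$. ∎

From now on $\Omega$ and $\Gamma$ are as in Theorem B. Adding copies of the identity, list the given maps as $\sigma_1,\dots,\sigma_d$, where

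$$d\ge2,\qquad \sigma_1=\mathrm{id},\qquad \text{more than half of the }\sigma_p\text{ equal }\mathrm{id}. \tag{1}$$

For the three maps of Proposition 2 we take $d=8$.

## 4. The zigzag

For $m\ge1$, let $V$ be the space of polynomials in $k[t]$ of degree less than $m$. Let $W$ be a separate copy of the space of polynomials of degree at most $m$. Using the monomial bases, put
$$L=\operatorname{End}_k(V\oplus W)=M_{2m+1}(k).$$
Let $\bar e,\bar f\in L$ be the projections onto $V$ and $W$. We regard maps $V\to W$ as elements of $\bar fL\bar e$. The zigzag consists of the two maps
$$\bar x,\bar y:V\to W,\qquad \bar x(v)=v,\quad \bar y(v)=tv .$$
Let $S(\bar x,\bar y)$ be the $m\times(m+1)$ matrix with $\bar y$ in positions $(r,r)$, with $\bar x$ in positions $(r,r+1)$, and with zeros elsewhere.

**Lemma 3.** *The matrix $S=S(\bar x,\bar y)$ is an isomorphism $\bar eI_{m+1}\to\bar fI_m$ over $L$. The ring $L$ is generated by $\bar e,\bar f,\bar x,\bar y$ and the entries of $S^{-1}$.*

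*Proof.* The matrix defines a map $V^{m+1}\to W^m$ between spaces of equal dimension. A vector $(v_0,\dots,v_m)$ in its kernel satisfies $v_r=t^rv_0$. Since $\deg v_m<m$, the vector is zero. So the map is bijective.

Extend scalars to an algebraic closure of $k$. A subspace invariant under the listed elements has the form $V'\oplus W'$, and $S$ restricts to a bijection $(V')^{m+1}\to(W')^m$. Thus $(m+1)\dim V'=m\dim W'$, so the subspace is zero or everything. By Burnside's theorem, the subring generated by the listed elements has dimension $(2m+1)^2$. ∎

We now add $d^2$ further arrows, chosen so that ranks detect linear changes of the arrows. Let $U$ be the $d\times d$ matrix with all entries $1$. List the $\nu=d^2+3$ *test matrices*
$$0,\qquad U,\qquad tU,\qquad E_{pq}\quad(1\le p,q\le d)$$
as $Z^{(1)},\dots,Z^{(\nu)}$. There is a constant $m_*\ge5$ such that, for every $m\ge m_*$, we can partition $\{0,\dots,m-1\}$ into consecutive intervals $X_1,\dots,X_\nu$ whose lengths satisfy

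$$\ell_s>d(\ell_1+\dots+\ell_{s-1})+2\nu d. \tag{2}$$

Fix such a partition for each $m\ge m_*$. Define $\bar z_{pq}:V\to W$ by
$$\bar z_{pq}(t^r)=Z^{(s)}_{pq}\,t^r\qquad(r\in X_s).$$
For diagonal matrices $\alpha,\beta\in M_d(k)$ and any $C=(c_{pq})\in M_d(k)$, put
$$\Phi(\alpha,\beta,C)=\bar x\otimes\alpha+\bar y\otimes\beta+\sum_{p,q}\bar z_{pq}\otimes c_{pq}E_{pq}.$$
This is a linear map $V\otimes k^d\to W\otimes k^d$.

**Lemma 4.** *Each of the triples $(0,0,E_{pq})$, $(I,0,I)$ and $(0,I,I)$ is determined, among all triples $(\alpha,\beta,C)$ as above, by the rank of $\Phi$.*

*Proof.* On vectors supported on $X_s$, the map $\Phi$ is multiplication by the polynomial matrix
$$\alpha+t\beta+\bigl(c_{pq}Z^{(s)}_{pq}\bigr)_{p,q},$$
whose entries have degree at most one. Let $r_s$ be the rank of this matrix over $k(t)$.

Choosing $r_s$ independent columns shows that this restriction of $\Phi$ has rank at least $\ell_sr_s$. Choosing $r_s$ rows with the same kernel as the whole matrix shows that it has rank at most $(\ell_s+1)r_s$. Its image meets the sum of the earlier images in dimension at most $d$, since only one power of $t$ is shared. Hence
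$$\Bigl|\operatorname{rank}\Phi-\sum_s\ell_sr_s\Bigr|\le\nu d .$$
By (2), $\operatorname{rank}\Phi$ therefore determines every $r_s$: consider the largest index at which two such sequences differ.

It remains to recover each listed triple from its sequence $(r_s)$.

- For $(0,0,E_{pq})$, the test $0$ has rank zero. This forces $\alpha=\beta=0$, and the tests $E_{p'q'}$ then give the entries of $C$.
- For $(I,0,I)$, the test $U$ has rank zero. This forces $\beta=0$ and $C=\alpha$. The test $0$ has rank $d$, so the diagonal matrix $\alpha$ is $I$.
- For $(0,I,I)$, the test $tU$ has rank zero. This forces $\alpha=0$ and $C=\beta$. The test $0$ then gives $\beta=I$. ∎

## 5. The algebra

### A quiver algebra with coefficients

Let $R=C(\Omega,k)$, a countable Boolean ring. Put
$$\tau_p(g)=g\circ\sigma_p,\qquad \Delta(g)=\operatorname{diag}(\tau_1g,\dots,\tau_dg)\in M_d(R).$$
By Stone duality, $\Gamma$ is the group of automorphisms of $R$ commuting with every $\tau_p$.

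Let $N\subseteq M_d(R)$ be the additive span of $\Delta(R)M_d(k)\Delta(R)$. Using formal symbols $x,y,z$, define an $R$-bimodule $J=Rx\oplus Ry\oplus Nz$ by
$$g\,(ax+by+Cz)\,h=(gah)x+(gbh)y+\bigl(\Delta(g)C\Delta(h)\bigr)z.$$
Let
$$Q=\begin{pmatrix}R&0\\ J&R\end{pmatrix}=Re\oplus Rf\oplus J .$$
Here $e+f=1$, $J=fQe$ and $eQf=0$. We identify $g\in R$ with $ge+gf$. Then $R$ commutes with $e,x,y$, and

$$C_Q(\{e,x\})=R. \tag{3}$$

The ring $Q$ is generated by $R$ and the finite subring
$$K=ke\oplus kf\oplus kx\oplus ky\oplus M_d(k)z.$$
This subring is the path algebra of the quiver with two vertices and $d^2+2$ parallel arrows. The group $\Gamma$ acts on $Q$ through the coefficients, fixing $K$ pointwise.

Call a subring $Q'=R'e\oplus R'f\oplus J'$ *standard* if $R'$ is a finite subring of $R$ and $J'$ is a finite $R'$-subbimodule of $J$. The ring $Q$ is the directed union of its standard subrings, so it is locally finite. The radical of $Q'$ is $J'$, and $Q'/J'$ is a product of copies of $k$. The simple $Q'$-modules are the restrictions of the characters
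$$\chi^e_\omega(ge+hf+j)=g(\omega),\qquad \chi^f_\omega(ge+hf+j)=h(\omega)\qquad(\omega\in\Omega).$$

### The self-embedding

Let $m\ge m_*$. For $2\le s\le5$, let $\bar w_s:V\to W$ send $1$ to $t^s$ and all other monomials to zero. These four matrix positions are disjoint from those used by $\bar x$, $\bar y$ and the $\bar z_{pq}$. Define an additive map
$$\psi_m:Q\to L\otimes M_d(Q)=M_{(2m+1)d}(Q)$$
by
$$\psi_m(ge)=\bar e\otimes\Delta(g),\qquad \psi_m(gf)=\bar f\otimes\Delta(g),$$
$$\psi_m(gx)=\bar x\otimes\Delta(g),\qquad \psi_m(gy)=\bar y\otimes\Delta(g),$$
and, for $C=(c_{pq})\in N$,
$$\begin{aligned}\psi_m(Cz)={}&\sum_{p,q}\bar z_{pq}\otimes c_{pq}E_{pq}+\bar w_2\otimes(Cz)E_{11}\\&+\bar w_3\otimes(c_{11}e)E_{11}+\bar w_4\otimes(c_{11}x)E_{11}+\bar w_5\otimes(c_{11}y)E_{11}.\end{aligned}$$
Here $(Cz)E_{11}$ is the matrix whose $(1,1)$ entry is the element $Cz$ of $Q$ and whose other entries are zero.

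**Lemma 5.**

*(a) The map $\psi_m$ is a $\Gamma$-equivariant ring homomorphism, and $\psi_m(g)=1\otimes\Delta(g)$ for $g\in R$.*

*(b) The image of any non-zero element has a non-zero entry belonging to $R$. In particular $\psi_m$ is injective.*

*(c) The subrings $\psi_m(K)$ and $L\otimes1$ generate $L\otimes M_d(K)$.*

*Proof.* (a) The map is a unital homomorphism on $Re\oplus Rf$, and it sends $J$ into $\bar fL\bar e\otimes M_d(Q)$. So it suffices to check that it is a bimodule map on $J$. This is clear on $Rx\oplus Ry$.

Multiplying $\psi_m(Cz)$ by $1\otimes\Delta(g)$ on the left and $1\otimes\Delta(h)$ on the right replaces $c_{pq}$ in the sum by $\tau_p(g)c_{pq}\tau_q(h)$. Since $\tau_1=\mathrm{id}$, it multiplies the other four entries by $g$ on the left and $h$ on the right. The result is $\psi_m(g(Cz)h)$. Equivariance holds because $\Gamma$ commutes with the $\tau_p$.

(b) Consider the image of $ge+hf+ax+by+Cz$. The elements $g$ and $h$ occur on its diagonal. The elements $a$ and $b$ occur in the columns belonging to the test $0$. If $a=b=0$, then $c_{pq}$ occurs in the columns belonging to the test $E_{pq}$.

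(c) The subring generated has the form $L\otimes K'$, where $K'\subseteq M_d(K)$ is a subring containing all $d\times d$ blocks of elements of $\psi_m(K)$. The blocks of $\psi_m(E_{pq}z)$ include $E_{pq}$ and $(E_{pq}z)E_{11}$. For $p=q=1$ they also include $eE_{11}$, $xE_{11}$ and $yE_{11}$. These generate $M_d(K)$. ∎

### The limit

Choose integers $m_i$ and $n_i$ recursively so that

$$n_0=1,\qquad m_i\ge m_*,\qquad m_i>n_i^2,\qquad n_{i+1}=n_i(2m_i+1)d. \tag{4}$$

Put
$$F_i=M_{n_i}(k),\qquad D_i=F_i\otimes K,\qquad B_i=F_i\otimes Q.$$
Embed $B_i$ in $B_{i+1}$ by $\mathrm{id}\otimes\psi_{m_i}$, and define
$$A=\bigcup_iB_i,\qquad D=\bigcup_iD_i.$$
The ring $A$ is countably infinite and locally finite. The group $\Gamma$ acts faithfully on it and fixes $D$ pointwise.

Write $Q_i=1\otimes Q\subseteq B_i$, and define $K_i,R_i,J_i,e_i,f_i,x_i,y_i$ in the same way. Then $C_{B_i}(F_i)=Q_i$. Also $A$ is generated by $D$ and the subrings $R_i$.

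In $B_{i+1}$, the elements $e_i,f_i,x_i,y_i$ are the elements $\bar e,\bar f,\bar x,\bar y$ of $1\otimes L\otimes1$. Lemmas 3 and 5(c) therefore give the following key property.

> **(∗)** The $m_i\times(m_i+1)$ matrix $S_i=S(x_i,y_i)$ has entries in $D_i$ and is an isomorphism $e_iI_{m_i+1}\to f_iI_{m_i}$ over $D_{i+1}$. The ring $D_{i+1}$ is generated by $D_i$ and the entries of $S_i^{-1}$.

By uniqueness of inverses and induction, we deduce:

> **(∗∗)** An automorphism of $A$ that fixes some $D_i$ pointwise fixes $D$ pointwise.

**Proposition 6.** *The ring $A$ is simple, and $C_A(D)=k$.*

*Proof.* Let $\mathfrak a$ be a non-zero ideal. Write $\mathfrak a\cap B_i=M_{n_i}(\mathfrak a_i)$, where $\mathfrak a_i$ is an ideal of $Q$. All entries of $\psi_{m_i}(\mathfrak a_i)$ lie in $\mathfrak a_{i+1}$. By Lemma 5(b), some $\mathfrak a_i$ contains a non-zero $g\in R$.

By Lemma 5(a), $\mathfrak a_{i+l}$ contains $g\circ\sigma$ for every composite $\sigma$ of at most $l$ of the $\sigma_p$. By minimality and compactness, these functions have no common zero when $l$ is large. Then they generate the unit ideal of $R$, so $\mathfrak a=A$.

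Now let $c\in B_i$ centralise $D$. It commutes with $F_i$, $e_i$ and $x_i$, so by (3) it is an element $g$ of $R_i$. For the same reason it lies in $R_{i+1}$. Thus $\Delta(g)$ is scalar, that is, $g\circ\sigma_p=g$ for all $p$. By minimality $g$ is constant. ∎

## 6. Automorphisms of the algebra

For an idempotent matrix $P$ over $Q$, define $\operatorname{rk}P=(\xi,\eta)\in C(\Omega,\mathbb Z)^2$ by
$$\xi(\omega)=\operatorname{rank}\chi^e_\omega(P),\qquad \eta(\omega)=\operatorname{rank}\chi^f_\omega(P).$$
Two idempotent matrices over $Q$ are equivalent if and only if they have the same $\operatorname{rk}$. Indeed, both are defined over a standard subring, and a finitely generated projective module over a finite ring is determined by its quotient modulo the radical.

An idempotent matrix over $B_i=M_{n_i}(Q)$ can be regarded as a matrix over $Q$. We write $\operatorname{rk}_i$ for the resulting rank.

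**Lemma 7.** *Let $P,P'$ be idempotent matrices over $B_i$ that are equivalent over $A$. Put $(\xi,\eta)=\operatorname{rk}_iP-\operatorname{rk}_iP'$. Then*
$$m_i\xi+(m_i+1)\eta=0.$$
*If $P$ and $P'$ each have at most $n_i$ rows as matrices over $B_i$, then they are equivalent over $B_i$.*

*Proof.* Define $T$ on $C(\Omega,\mathbb Z)$ by $T\zeta=\sum_p\zeta\circ\sigma_p$. If $\zeta\ne0$, then (1) shows that $T\zeta$ is non-zero at any point where $|\zeta|$ is maximal. So $T$ is injective.

The effect of $\psi_m$ on ranks is
$$(\xi,\eta)\longmapsto(T\zeta,T\zeta),\qquad \zeta=m\xi+(m+1)\eta.$$
This is immediate for the idempotents $ge$ and $gf$. It follows in general because every idempotent matrix is equivalent to a diagonal matrix with such entries.

Take $\zeta=m_i\xi+(m_i+1)\eta$. For $l>i$, both coordinates of $\operatorname{rk}_lP-\operatorname{rk}_lP'$ are a positive integer multiple of $T^{l-i}\zeta$. For large $l$ the matrices are equivalent over $B_l$, so $\zeta=0$.

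It follows that the values of $\xi$ are divisible by $m_i+1$ and those of $\eta$ by $m_i$. Under the size hypothesis, $|\xi|,|\eta|\le n_i^2<m_i$. So $\xi=\eta=0$, and $P,P'$ are equivalent over $B_i$. ∎

The next lemma explains the growth condition in (4).

**Lemma 8.** *Let $\theta$ be an automorphism or anti-automorphism of $A$. Then $\theta(D_i)\subseteq B_i$ for all sufficiently large $i$.*

*Proof.* Since $D_0$ is finite, $\theta(D_0)\subseteq B_i$ for all large $i$. Fix such an $i$. We show that if $j<i$ and $\theta(D_j)\subseteq B_i$, then $\theta(D_{j+1})\subseteq B_i$.

Apply $\theta$ to the entries of $S_j$, and transpose the matrix if $\theta$ is an anti-automorphism. The result has entries in $B_i$. By (∗), it is an isomorphism over $A$, in one direction or the other, between
$$\theta(e_j)I_{m_j+1}\quad\text{and}\quad\theta(f_j)I_{m_j}.$$
Since $m_j+1\le n_i$, these idempotents are equivalent over $B_i$ by Lemma 7. By Lemma 1(a), the inverse matrix has entries in $B_i$. Its entries are the images under $\theta$ of the entries of $S_j^{-1}$. So (∗) gives $\theta(D_{j+1})\subseteq B_i$. ∎

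**Lemma 9.** *The ring $A$ has no anti-automorphism. If $\theta\in\operatorname{Aut}(A)$ and $i$ is large, there is $u_i\in B_i^\times$ such that $\theta_i=\operatorname{Ad}(u_i)\theta$ fixes $F_i$ pointwise, fixes $e_i$ and $f_i$, and maps $K_i\cap J_i$ into $J_i$.*

*Proof.* Let $\theta$ be an automorphism or anti-automorphism with $\theta(D_i)\subseteq B_i$. By Lemma 1(b), after conjugating by a unit of $B_i$ we may assume that $\theta$ acts on $F_i$ as the identity or as the transpose, respectively. Then $\theta(K_i)\subseteq C_{B_i}(F_i)=Q_i$.

Identify $Q_i$ with $Q$ and put $m=m_i$. Let $\operatorname{rk}\theta(e)=(\xi,\eta)$. These functions take values in $\{0,1\}$, and $\operatorname{rk}\theta(f)=(1-\xi,1-\eta)$. By (∗), the matrices $\theta(e)I_{m+1}$ and $\theta(f)I_m$ are equivalent over $A$. Lemma 7, after division by $n_i$, gives
$$m\bigl((2m+1)\xi-m\bigr)+(m+1)\bigl((2m+1)\eta-m\bigr)=0.$$
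Thus $m\xi+(m+1)\eta=m$, which forces $\xi=1$ and $\eta=0$.

So $\theta(e)=e+j$ for some $j\in J$. Since $e+j=(1+j)e(1+j)^{-1}$, a further conjugation by a unit of $Q_i$ makes $\theta$ fix $e$ and $f$. It does not change the action on $F_i$.

If $\theta$ is an anti-automorphism, then $\theta(x)=\theta(fxe)\in eQf=0$, which is impossible. If $\theta$ is an automorphism, it maps $K\cap J=fKe$ into $fQe=J$. ∎

**Lemma 10.** *Every automorphism of $A$ agrees on $D$ with an inner automorphism.*

*Proof.* Let $\theta$ be an automorphism. Take $i$ large, and let $\theta_i,\theta_{i+1}$ be as in Lemma 9. They differ by conjugation by a unit of $B_{i+1}$.

For $\omega\in\Omega$, let $\rho_\omega:B_{i+1}\to M_{n_{i+1}}(k)$ apply $\chi^f_\omega$ to every entry. The properties of $\theta_{i+1}$ show that $\rho_\omega\theta_{i+1}=\rho_\omega$ on $D_{i+1}$. Consequently

$$\operatorname{rank}\rho_\omega(\theta_i(v))=\operatorname{rank}\rho_\omega(v)\qquad(v\in K_i,\ \omega\in\Omega). \tag{5}$$

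Identify $Q_i$ with $Q$. The character $\chi^f_\omega$ kills $e$ and $J$, so it kills the four $\bar w_s$ terms in the definition of $\psi_{m_i}$. Hence
$$\rho_\omega(ax+by+Cz)=I_{n_i}\otimes\Phi\bigl(\Delta(a)(\omega),\,\Delta(b)(\omega),\,C(\omega)\bigr).$$
As $\omega$ varies, these triples determine $a$, $b$ and $C$, because $\tau_1=\mathrm{id}$.

Let $v$ be one of the elements $E_{pq}z$, $x+Iz$, $y+Iz$. Its triple at every $\omega$ is one of those in Lemma 4. Since $\theta_i(v)\in J$, equation (5) and Lemma 4 show that $\theta_i(v)$ has the same triple as $v$ at every $\omega$. So $\theta_i(v)=v$.

These elements $v$ form a basis of $K\cap J$. Therefore $\theta_i$ fixes $D_i$ pointwise, and by (∗∗) it fixes $D$ pointwise. ∎

**Lemma 11.** *An automorphism $\theta$ of $A$ that fixes $D$ pointwise belongs to $\Gamma$.*

*Proof.* We first show that $\theta(R_j)=R_j$ for every $j$.

Let $\Lambda_l$ be the set of endomorphisms of $R$ that are composites of $l$ of the $\tau_p$, with $\Lambda_0=\{\mathrm{id}\}$. These sets increase with $l$, because $\tau_1=\mathrm{id}$. Let $\Lambda$ be their union.

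For $i\ge j$, the embedding $R_j\to B_i$ has the form
$$g\longmapsto\operatorname{diag}(\lambda_1g,\dots,\lambda_{n_i}g),$$
where the *labels* $\lambda_r$ run through all of $\Lambda_{i-j}$, with repetitions. On passing to $B_{i+1}$, a position with label $\lambda$ is replaced by positions with labels $\tau_1\lambda,\dots,\tau_d\lambda$, each repeated $2m_i+1$ times.

Fix $g\in R_j$, and take $i\ge j$ with $\theta(g)\in B_i$. The element $g$ commutes with $e_i$, with $x_i$, and with every matrix unit $E_{rs}\in F_i$ for which $\lambda_r=\lambda_s$. These elements lie in $D$, so $\theta(g)$ commutes with them too. By (3), $\theta(g)$ is diagonal, its entries lie in $R$, and each entry depends only on the label. Write $h_i(\lambda)$ for the entry with label $\lambda$.

Comparing levels $i$ and $i+1$ gives
$$h_{i+1}(\tau_p\lambda)=\tau_p\bigl(h_i(\lambda)\bigr).$$
The case $p=1$ shows that $h_{i+1}$ extends $h_i$. The union $h:\Lambda\to R$ of these functions satisfies $h(\tau_p\lambda)=\tau_p(h(\lambda))$. Hence $h(\lambda)=\lambda(h(\mathrm{id}))$ for all $\lambda$. This says that $\theta(g)$ is the element $h(\mathrm{id})$ of $R_j$. Applying the same argument to $\theta^{-1}$ gives $\theta(R_j)=R_j$.

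Let $\gamma_j\in\operatorname{Aut}(R)$ be the automorphism that $\theta$ induces on $R_j$. Since $\theta$ fixes $F_{j+1}$, it acts on $F_{j+1}\otimes R$ by applying $\gamma_{j+1}$ to the entries. Lemma 5(a) then gives $\tau_p\gamma_j=\gamma_{j+1}\tau_p$ for all $p$.

Taking $p=1$ shows that all the $\gamma_j$ equal one automorphism $\gamma$. It commutes with every $\tau_p$, so $\gamma\in\Gamma$. Finally, $\theta$ and $\gamma$ agree on $D$ and on all the $R_j$, which generate $A$. ∎

Lemmas 10 and 11 give $\operatorname{Aut}(A)=\operatorname{Inn}(A)\,\Gamma$. If $\operatorname{Ad}(u)\in\Gamma$, then $u$ centralises $D$, so $u=1$ by Proposition 6. Together with Lemma 9, this proves Theorem B(1).

## 7. The unit group

Put $G=A^\times$. It is the directed union of the finite groups $GL_{n_i}(Q')$, where $i\ge1$ and $Q'$ is a standard subring. So $G$ is countably infinite and locally finite. Write $\mathrm{EL}_n$ for the group generated by the elementary matrices.

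**Lemma 12.** *If $Q'$ is standard and $n\ge3$, then $GL_n(Q')=\mathrm{EL}_n(Q')$. In particular this group is perfect.*

*Proof.* The group $GL_n(Q'/J')$ is a direct product of copies of $SL_n(k)$, and is generated by elementary matrices. The kernel of reduction is the abelian group $1+M_n(J')$. So it suffices to treat the matrices $1+jE_{rr}$ with $j\in J'$. For $s\ne r$, the relations $je=j$ and $ej=0$ give
$$1+jE_{rr}=(1+eE_{sr})(1+jE_{rs})(1+eE_{sr})(1+jE_{rs}).$$
Finally, for $n\ge3$ every elementary matrix is a commutator of elementary matrices. ∎

**Proposition 13.** *The group $G$ is simple.*

*Proof.* Let $1\ne u\in G$. Since $A$ is simple, $1=\sum_sa_s(u-1)b_s$ for some $a_s,b_s\in A$. Consider any ring $M_{n_i}(Q')$, with $i\ge1$ and $Q'$ standard, that contains $u$ and all the $a_s,b_s$.

The element $u$ has non-trivial image in each of the non-abelian simple direct factors of $GL_{n_i}(Q'/J')$. So its normal closure in $GL_{n_i}(Q')$ maps onto their product. The quotient of $GL_{n_i}(Q')$ by this normal closure is then an image of the abelian group $1+M_{n_i}(J')$. It is also perfect, so it is trivial.

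These groups $GL_{n_i}(Q')$ exhaust $G$, so $u$ normally generates $G$. ∎

We now use the following theorem. It extends results of Golubchik–Mikhalev and Zelmanov to rings in which $2$ need not be invertible.

**Theorem (Golubchik [Go]; see also [ABM]).** *Let $A_1,A_2$ be associative rings with identity, let $n,n'\ge4$, and let $\varphi:GL_n(A_1)\to GL_{n'}(A_2)$ be a group isomorphism. Then there are central idempotents $\varepsilon\in M_n(A_1)$ and $\varepsilon'\in M_{n'}(A_2)$, a ring isomorphism*
$$\theta_1:\varepsilon M_n(A_1)\to\varepsilon'M_{n'}(A_2),$$
*and a ring anti-isomorphism*
$$\theta_2:(1-\varepsilon)M_n(A_1)\to(1-\varepsilon')M_{n'}(A_2),$$
*such that $\varphi(u)=\theta_1(\varepsilon u)+\theta_2((1-\varepsilon)u^{-1})$ for all $u\in\mathrm{EL}_n(A_1)$.*

*Proof of Theorem B(2).* Put $A'=C_A(F_1)$. Then $A=M_{n_1}(A')$ and $n_1\ge4$.

We claim that $G=\mathrm{EL}_{n_1}(A')$. For $i\ge1$, view $B_i$ as a ring of $n_1\times n_1$ block matrices. An elementary matrix over $Q$ whose off-diagonal entry lies in an off-diagonal block belongs to $\mathrm{EL}_{n_1}(A')$. Every other elementary matrix is a commutator of two such matrices. The claim follows from Lemma 12.

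Since $A$ is simple, its only central idempotents are $0$ and $1$. It has no anti-automorphism. Golubchik's theorem therefore shows that every automorphism of $G$ extends to an automorphism of $A$. The extension is unique, because the elementary matrices generate $A$ as a ring. Simplicity is Proposition 13. ∎

*Proof of Theorem A.* Apply Theorem B to the family from Proposition 2, with $d=8$. Every sequence $(m_i)$ satisfying (4) gives a countably infinite simple locally finite group $G$ with $\operatorname{Aut}(G)=\operatorname{Inn}(G)\rtimes\Gamma$.

*Non-linearity.* The group $G$ contains $GL_{n_i}(k)$ for every $i$. So it contains elementary abelian $p$-groups of unbounded rank for every prime $p$, and is not linear over any field.

*A finite subgroup with trivial centraliser.* The finite group $H=D_1^\times=GL_{n_1}(K)$ generates $D_1$ as a ring. If $u\in G$ centralises $H$, then $u$ centralises $D$ by (∗∗). So $u=1$ by Proposition 6.

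*Continuum many groups.* Let $\pi$ be a non-empty set of odd primes. Choose each $2m_i+1$ to be a sufficiently large power of a prime in $\pi$, using every prime in $\pi$ at least once.

For an odd prime $p$, the ring $M_p(k)$ embeds unitally in $A$ if and only if $p$ divides some $n_i$. Indeed, such an embedding lands in some $B_i$, which maps onto $M_{n_i}(k)$; the converse is clear. This condition holds exactly when $p\in\pi$.

So different sets $\pi$ give simple rings that are neither isomorphic nor anti-isomorphic. By Golubchik's theorem their unit groups are not isomorphic.

*A universal example.* Choose the $m_i$ so that every odd positive integer divides some $2m_i+1$. Since $d$ is even, every positive integer then divides $n_i$ for all large $i$.

Let $H_1\le H_2\le\cdots$ be finite groups. Choose $i_1<i_2<\cdots$ such that $|H_s|$ divides $n_{i_s}$. Embed $H_1$ in $F_{i_1}^\times$ by a free $kH_1$-module.

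Suppose $H_s$ has been embedded in $F_{i_s}^\times$ by a free module. Its representation in $F_{i_{s+1}}^\times$ is a direct sum of copies of that module, so it is again free. It is therefore isomorphic to the restriction of the free $kH_{s+1}$-module of dimension $n_{i_{s+1}}$. Hence the embedding extends to an embedding of $H_{s+1}$ by a free module.

Thus $\bigcup_sH_s$ embeds in $G$. Every countable locally finite group is such a union. ∎

The Corollary is the case $\Gamma=1$.

## References

[ABM] A. S. Atkarskaya, E. I. Bunina and A. V. Mikhalev, *Isomorphisms of general linear groups over associative rings graded by an Abelian group*, J. Math. Sci. 177 (2011), 774–800.

[Be] D. J. Benson, *Centralisers of finite groups in locally finite simple groups*, arXiv preprint, August 2022.

[Bz] O. Bezushchak, *Isomorphisms of groups of periodic infinite matrices*, arXiv:2301.06931.

[BG] G. Braun and R. Göbel, *Outer automorphisms of locally finite p-groups*, J. Algebra 264 (2003), 55–67.

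[BT] C. Bruce and T. Takeishi, *Every countable group is the outer automorphism group of a topological full group*, arXiv:2612.03189.

[CN] G. Cutolo and C. Nicotera, *Subgroups defining automorphisms in locally nilpotent groups*, arXiv:math/0109160.

[DGG] M. Droste, M. Giraudet and R. Göbel, *All groups are outer automorphism groups of simple groups*, J. London Math. Soc. (2) 64 (2001), 565–575.

[Go] I. Z. Golubchik, *Isomorphisms of the general linear group $GL_n(R)$, $n\ge4$, over an associative ring*, Contemp. Math. 131, Part 1 (1992), 123–136.

[Gd] K. R. Goodearl, *Notes on a class of simple C\*-algebras with real rank zero*, Publ. Mat. 36 (1992), 637–654.

[HK] B. Hartley and M. Kuzucuoğlu, *Centralizers of elements in locally finite simple groups*, Proc. London Math. Soc. (3) 62 (1991), 301–324.

[Hi] K. Hickin, *Complete universal locally finite groups*, Trans. Amer. Math. Soc. 239 (1978), 213–227.

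[KN] E. I. Khukhro and V. D. Mazurov (eds.), *Unsolved Problems in Group Theory. The Kourovka Notebook*, arXiv:1401.0300.

[Sc] A. H. Schofield, *Representations of Rings over Skew Fields*, London Math. Soc. Lecture Note Series 92, Cambridge University Press, 1985.
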